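\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{{p(\cdot)}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}

\title{A converse to the stability theorem of Weis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Weis, the growth bound of a positive $C_0$-semigroup on $L_p$ equals the spectral bound of its generator.
We prove a converse: if $1<p<\infty$ and $E$ is an arbitrary Banach lattice, then the same statement holds on $L_p(0,1;E)$, or on $\ell_p(E)$,
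if and only if $E$ is lattice isomorphic to an $L_p$-space.
We also show that it holds on the mixed-norm space $L_p(L_q)$ and on the Lorentz space $L_{p,q}$, $q<\infty$, only for $p=q$,
and on $L_{\p}(\R^n)$ with a bounded exponent exactly when $\p$ takes finitely many values.
\end{abstract}
\maketitle

\section{Introduction}

The spectral bound $s(A)$ of the generator of a $C_0$-semigroup $T$ never exceeds the growth bound $\omega_0(T)$.
If the two numbers agree, then the exponential stability of $u'=Au$ can be read off from the spectrum of $A$.
They may differ even on a Hilbert space \cite{Zab}. The general theory is presented in \cite{ABHN,EN,Nagel}.

For positive semigroups the situation depends on the underlying Banach lattice.
Equality on $L_1$, on $L_2$ and on spaces of continuous functions is classical, see \cite{Nagel} and also \cite{AG}.
The case of $L_p$ remained open for a long time and was settled by Weis \cite{W95}. Shorter proofs were found in \cite{MS,W98,Vogt},
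and the theorem has recently been extended to individually eventually positive semigroups \cite{Arnold} and to noncommutative $L_p$-spaces \cite{CLR}.
In the other direction, Greiner, Voigt and Wolff \cite{GVW} gave a positive semigroup with $s(A)<\omega_0(T)$ on an intersection of two function spaces.
Arendt \cite{Arendt} found one on $L_p(1,\infty)\cap L_q(1,\infty)$, and van Neerven \cite{vN} obtained examples on further rearrangement invariant spaces.

This leaves the problem of deciding which Banach lattices satisfy the conclusion of Weis's theorem. We say that such a lattice has the \emph{Weis property}.
To the best of our knowledge, no converse to Weis's theorem was available, and the problem was undecided even for $L_p(L_q)$ and for the Lorentz spaces $L_{p,q}$.

Our purpose is to prove such a converse. Theorem \ref{thm:main} shows that, for $1<p<\infty$ and for every Banach lattice $E$,
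$$
L_p(0,1;E)\text{ has the Weis property}\iff E\text{ is lattice isomorphic to an $L_p$-space},
$$
and that the same is true of $\ell_p(E)$. Thus the Weis property characterizes the $L_p$-spaces among all Banach lattices which are lattice isomorphic to their own $\ell_p$-sum.
We then solve the problem for three classical scales. The spaces $L_p(L_q)$ and $L_{p,q}$ have the Weis property only if $p=q$ (Theorem \ref{thm:lorentz}).
A Lebesgue space with a bounded variable exponent over a non-atomic measure has it if and only if the exponent takes finitely many values (Theorem \ref{thm:variable}).

In Section 2 we recall the facts which we use and introduce \emph{ladders}, the structure behind all our examples.
Section 3 turns a ladder into a semigroup. The converse to Weis's theorem is proved in Section 4, and the classical scales are treated in Section 5.
Section 6 lists the cases which we leave open.

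Let us also point out a different way of going beyond $L_p$. Rozendaal and Veraar \cite[Section 5]{RV} consider positive semigroups on $p$-convex and $q$-concave lattices
and obtain decay for initial values whose required smoothness depends on $1/p-1/q$. Their result concerns smooth orbits, whereas we ask for decay in the operator norm.

\section{Known and new notions}

We first fix the notation for semigroups (Section \ref{sec:semigroups}) and for lattices (Section \ref{sec:lattices}). Ladders are defined in Section \ref{sec:ladders}.
All Banach lattices are real, and spectral notions refer to the complexification. The conjugate exponent of $p$ is $p'$, and $\Z_n=\Z/n\Z$.

\subsection{Positive semigroups}\label{sec:semigroups}
For a $C_0$-semigroup $T$ with generator $A$ we put
$$
s(A)=\sup\{\Re\lambda:\lambda\in\operatorname{spec}(A)\},\qquad \omega_0(T)=\lim_{t\to\infty}\frac1t\log\|T(t)\|.
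$$
\begin{dfn}
A Banach lattice has the \emph{Weis property} if $s(A)=\omega_0(T)$ for every positive $C_0$-semigroup $T$ on it.
\end{dfn}
This property is invariant under lattice isomorphisms. By Weis's theorem, every $L_p(\mu)$ with $1\le p<\infty$ has it; the measure need not be $\sigma$-finite, cf.\ \cite{Vogt}.

If the improper integral
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda t}T(t)x\,dt
\end{equation}
exists for all $x$, then $\lambda\notin\operatorname{spec}(A)$ and the integral equals $(\lambda-A)^{-1}x$, see \cite[Theorem II.1.10]{EN}.
If $T$ is positive, then it exists whenever $\Re\lambda>s(A)$, see \cite[Theorem 5.3.1]{ABHN}.

In Section 5 we need the convolution inequality of Weis \cite{W98}. Let $1\le p<\infty$ and let $k$ be a strongly continuous function on a compact interval,
extended by zero, whose values are positive operators on $L_p(\mu)$. Then
\begin{equation}\label{eq:conv}
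\|k*F\|_{L_p(\R;L_p(\mu))}\le\Bigl\|\int_\R k(t)\,dt\Bigr\|\cdot\|F\|_{L_p(\R;L_p(\mu))}.
\end{equation}

\subsection{Lattices and function spaces}\label{sec:lattices}
Let $1<p<\infty$. A Banach lattice $E$ is \emph{$p$-concave} if
$$
\Bigl(\sum_i\|x_i\|^p\Bigr)^{1/p}\le c\,\Bigl\|\Bigl(\sum_i|x_i|^p\Bigr)^{1/p}\Bigr\|
$$
for some $c$ and all finite families in $E$. It is \emph{$p$-convex} if the reverse estimate holds with some constant.
The lattice $E$ is $p$-convex if and only if $E^*$ is $p'$-concave \cite[Proposition 1.d.4]{LT}.
If $E$ is both $p$-convex and $p$-concave, then it is lattice isomorphic to an $L_p$-space \cite[Proposition 1.d.8 and Theorem 1.b.2]{LT}.
We write $(\bigoplus_iE_i)_p$ for the $\ell_p$-sum of lattices $E_i$, and $\ell_p^m(E)$ for the $\ell_p$-sum of $m$ copies of $E$.

Let $(\Omega,\mu)$ be $\sigma$-finite. For $1<p<\infty$ and $1\le q<\infty$, the Lorentz space $L_{p,q}(\mu)$ is a Banach lattice under a rearrangement invariant norm satisfying
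\begin{equation}\label{eq:lorentz}
\|f\|_{p,q}^q\approx\int_0^\infty\lambda^q\,\mu(\{|f|>\lambda\})^{q/p}\,\frac{d\lambda}{\lambda}.
\end{equation}
Every linear operator which is bounded on $L_1(\mu)$ and on $L_\infty(\mu)$ is bounded on $L_{p,q}(\mu)$, cf.\ \cite[Chapter 4]{BS}.
For the counting measure we write $\ell_{p,q}$.

For a bounded measurable function $p:\Omega\to[1,\infty)$, the space $L_\p(\mu)$ is defined by the modular and the norm
$$
\varrho(f)=\int_\Omega|f(x)|^{p(x)}d\mu(x),\qquad \|f\|_\p=\inf\{\lambda>0:\varrho(f/\lambda)\le1\},
$$
see \cite{DHHR}. The dominated convergence theorem holds in $L_{p,q}(\mu)$ and in $L_\p(\mu)$.

\subsection{Ladders}\label{sec:ladders}
If $\tau$ is an operator with $\tau^N=I$, then
$$
\Pi_\tau=\frac1N\sum_{r=0}^{N-1}\tau^r
$$
is a projection onto its fixed vectors. We are interested in positive operators which commute with such a $\tau$ and are small on the fixed vectors, but still have large powers.

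\begin{dfn}\label{dfn:ladder}
Let $C\in\N$. A \emph{ladder} with constant $C$ on a Banach lattice $X$ consists of
\begin{itemize}
\item pairwise disjoint band projections $P_L$, $L\in\N$, with $\sum_LP_Lx=x$ for all $x\in X$,
\item positive operators $\tau_L$ on $X_L=P_LX$ and numbers $N_L\in\N$ with $\tau_L^{N_L}=I$,
\item a positive contraction $K$ on $X$ which commutes with all $P_L$ and all $\tau_LP_L$,
\end{itemize}
subject to the following conditions.
\begin{itemize}
\item[(L1)] For every sequence of integers $(r_L)$, the operator $\bigoplus_L\tau_L^{r_L}$ is a contraction on $X$.
\item[(L2)] The operator $\Pi=\bigoplus_L\Pi_{\tau_L}$ satisfies $\|K\Pi\|\le 1/(2C)$.
\item[(L3)] For every $L$ there are positive $x_L,y_L\in X_L$ with $\|y_L\|\le1$, $\|K^Lx_L\|\ge C^{-L}$ and
$$
\tau_L^rx_L\le y_L\quad\text{for all $r\in\Z$ with } r^2\le 4CLN_L.
$$
\end{itemize}
\end{dfn}
Here, direct sums of operators are defined on the span of the bands $X_L$ and extended by continuity.
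Averaging (L1) over independent random exponents, we see that $\bigoplus_LB_L$ is a positive contraction whenever each $B_L$ is a convex combination of powers of $\tau_L$.
In particular, $\Pi$ is a contractive projection.

\begin{dfn}\label{dfn:retract}
A Banach lattice $X$ with a ladder is a \emph{retract} of a Banach lattice $Y$ if there are positive bounded operators $\iota:X\to Y$ and $\pi:Y\to X$
and pairwise disjoint band projections $\tilde P_L$ on $Y$ such that $\sum_L\tilde P_Ly$ converges for all $y\in Y$ and
$$
\pi\iota=I,\qquad \iota P_L=\tilde P_L\iota,\qquad \pi\tilde P_L=P_L\pi.
$$
\end{dfn}

\section{Basic constructions}
We show first that a ladder rules out the Weis property. The idea of superposing a fast periodic motion on longer and longer blocks goes back to Zabczyk \cite{Zab}.
His scalar rotations are not positive, and we replace them by Poisson averages of the powers of $\tau_L$.

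\begin{thm}\label{thm:ladder}
Let $X$ carry a ladder with constant $C$ and let $X$ be a retract of $Y$. Then there is a positive $C_0$-semigroup on $Y$ with spectral bound at most $1/(2C)$ and growth bound at least $1/C$.
\end{thm}
\begin{proof}
We begin with $Y=X$. Put
$$
S_L(t)=e^{N_Lt(\tau_L-I)},\qquad S(t)=\bigoplus_LS_L(t),\qquad T(t)=S(t)e^{tK}.
$$
We have $S_L(t)=\E\,\tau_L^{\mathcal N_t}$, where $\mathcal N_t$ is a Poisson variable with mean $N_Lt$.
So $S$ is a semigroup of positive contractions. It is strongly continuous on each $X_L$, and hence on $X$.
Since $K$ commutes with $S(t)$, the family $T$ is a positive $C_0$-semigroup. Let $A$ be its generator.

\emph{Step 1.} We estimate $s(A)$. Writing $N=N_L$, we have
$$
\int_0^1S_L(t)\,dt=\frac1N\sum_{r=0}^\infty\Prob(\mathcal N_1>r)\,\tau_L^r\le 2\Pi_{\tau_L},
$$
because $\sum_{i\ge0}\Prob(\mathcal N_1>r+iN)\le 1+\E\,\mathcal N_1/N=2$ for $0\le r<N$.
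Moreover, $S(k)\Pi=\Pi$, and $e^{tK}$ increases with $t$. For $x\ge0$ and $k=0,1,\dots$ this gives
$$
\int_k^{k+1}T(t)x\,dt\le 2\Pi e^{(k+1)K}x=2e^{(k+1)K\Pi}\,\Pi x.
$$
By (L2), the norm of the right-hand side is at most $2e^{(k+1)/(2C)}\|x\|$. For arbitrary $x$, $0\le s\le1$ and $\Re\lambda>0$ we have
$$
\Bigl|\int_k^{k+s}e^{-\lambda t}T(t)x\,dt\Bigr|\le e^{-k\Re\lambda}\int_k^{k+1}T(t)|x|\,dt.
$$
Hence \eqref{eq:laplace} exists for $\Re\lambda>1/(2C)$, and $s(A)\le 1/(2C)$.

\emph{Step 2.} We estimate $\omega_0(T)$. Let $t=CL$. As $t$ is an integer, $\tau_L^{\mathcal N_t}=\tau_L^{\mathcal N_t-tN_L}$.
By Chebyshev's inequality, $(\mathcal N_t-tN_L)^2\le4tN_L$ with probability at least $3/4$. Therefore (L3) implies $S(t)y_L\ge\frac34x_L$, and
$$
\|T(CL)\|\ge\|e^{tK}S(t)y_L\|\ge\frac34\cdot\frac{(CL)^L}{L!}\,\|K^Lx_L\|\ge\frac34\cdot\frac{L^L}{L!}.
$$
Stirling's formula yields $\omega_0(T)\ge1/C$.

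\emph{Step 3.} We pass to a general $Y$. The operators
$$
D(t)=I-\sum_L(1-e^{-N_Lt})\tilde P_L\quad\text{on }Y,\qquad D_0(t)=\sum_Le^{-N_Lt}P_L\quad\text{on }X
$$
form $C_0$-semigroups of positive contractions, with $D(t)\iota=\iota D_0(t)$ and $\pi D(t)=D_0(t)\pi$. Put
$$
\tilde T(t)=\iota T(t)\pi+D(t)(I-\iota\pi)=D(t)+\iota\bigl(T(t)-D_0(t)\bigr)\pi.
$$
The second expression is positive, since $T(t)\ge S(t)\ge D_0(t)$.
The first one shows that, on $Y=\iota X\oplus\ker\pi$, the family $\tilde T$ is the direct sum of a copy of $T$ and of a contraction semigroup.
So the bounds of Steps 1 and 2 hold for $\tilde T$ as well.
\end{proof}

In an $\ell_p$-sum, the last requirement of (L3) can always be met by slowing down the periodic operator.

\begin{lem}\label{lem:blocks}
Let $1\le p<\infty$ and $C\in\N$. Suppose that for every $L\in\N$ there are a Banach lattice $G_L$, a number $n\in\N$ and commuting positive contractions $\sigma$ and $W$ on $G_L$ with
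\begin{equation}\label{eq:blocks}
\sigma^n=I,\qquad \|W\Pi_\sigma\|\le\frac1{2C},\qquad\|W^L\|>3C^{-L}.
\end{equation}
Then $X=\bigl(\bigoplus_L\ell_p^{M_L}(G_L)\bigr)_p$ carries a ladder with $X_L=\ell_p^{M_L}(G_L)$, for suitable $M_L\in\N$.
\end{lem}
\begin{proof}
Fix $L$ and put $M=M_L=4CLn$ and $N_L=nM$, so that $4CLN_L=M^2$. Let $K$ act on $X_L$ as $W$ in each coordinate, and put
$$
\tau_L(g_1,\dots,g_M)=(\sigma g_M,g_1,\dots,g_{M-1}).
$$
Then $\tau_L$ is a positive contraction commuting with $K$, and $\tau_L^M$ acts as $\sigma$ in each coordinate. This gives $\tau_L^{N_L}=I$ and (L1).
Every coordinate of a vector fixed by $\tau_L$ is fixed by $\sigma$, which gives (L2).

Choose $g\ge0$ with $\|g\|=\frac13M^{-1/p}$ and $\|W^Lg\|\ge3C^{-L}\|g\|$. Put $x_L=(g,\dots,g)$ and $y_L=x_L+\tau_L^Mx_L+\tau_L^{-M}x_L$.
For $|r|\le M$, each coordinate of $\tau_L^rx_L$ is one of $g$, $\sigma g$ and $\sigma^{-1}g$. Hence (L3) holds.
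\end{proof}

A first application, which we need for the exponent one in Section 5, is elementary.

\begin{lem}\label{lem:one}
Let $E$ be a Banach lattice of sequences with a permutation invariant norm, and let $E^m$ be the span of the first $m$ unit vectors.
If $\varphi(m)=\|e_1+\dots+e_m\|=o(m)$, then $(\bigoplus_iE^{m_i})_1$ carries a ladder for a suitable sequence $(m_i)$, and each $X_L$ consists of finitely many of the summands.
\end{lem}
\begin{proof}
Given $L$, choose integers $d_0,\dots,d_L$, each dividing the next, with $\varphi(d_j)/d_j\le\frac18\varphi(d_{j-1})/d_{j-1}$. Put $n=d_L$.
Let $Y_j$ be the space of functions on $\Z_n$ with the norm $\sum_\Gamma\|a\chi_\Gamma\|_E$, where $\Gamma$ runs through the cosets of the subgroup of order $d_j$.
The cyclic shift is an isometry of each $Y_j$, and it defines $\sigma$ on $G_L=(\bigoplus_{j=0}^LY_j)_1$. Put $W(a_0,\dots,a_L)=(0,a_0,\dots,a_{L-1})$.

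By the triangle inequality, $W$ is a contraction, and a unit vector of $Y_0$ shows that $\|W^L\|=1$.
The constant function $1$ has norm $n\varphi(d_j)/d_j$ in $Y_j$, so that $\|W\Pi_\sigma\|\le1/8$. Lemma \ref{lem:blocks} applies with $p=1$ and $C=4$.
\end{proof}

\section{Bochner spaces}
In a general lattice $E$ we have no symmetry to start from, and we must create it in the outer variable. This requires two lemmas.
The first one puts the failure of $p$-concavity into an extremal form, by normalizing the $p$-summing norm of Pietsch. We write $\mathbf 1=(1,\dots,1)$.

\begin{lem}\label{lem:data}
Let $1<p<\infty$, let $E$ be a Banach lattice which is not $p$-concave, and let $\varepsilon>0$.
Then there are $m,k\in\N$, a positive operator $J:\R^m\to E$, vectors $b_1,\dots,b_k\in[0,1]^m$ and positive functionals $y_1,\dots,y_k\in E^*$ such that
\begin{equation}\label{eq:J}
\|J\mathbf 1\|\le\varepsilon,\qquad \sum_i\|Jc_i\|^p\le\max_{l}\sum_i|c_i(l)|^p
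\end{equation}
for all finite families $(c_i)$ in $\R^m$, and
\begin{equation}\label{eq:b}
\sum_{i=1}^kb_i(l)^p=1\ \text{ for all }l,\qquad\sum_{i=1}^k\|y_i\|^{p'}\le1,\qquad\sum_{i=1}^k\langle Jb_i,y_i\rangle\ge\frac12.
\end{equation}
If $E$ is the dual of a Banach lattice, then the $y_i$ can be taken from that lattice.
\end{lem}
\begin{proof}
Choose $x_1,\dots,x_r\ge0$ such that $u=(\sum_ix_i^p)^{1/p}$ has norm one and $(\sum_i\|x_i\|^p)^{1/p}>1/\varepsilon$.
By Kakutani's theorem \cite[Theorem 1.b.6]{LT}, the ideal generated by $u$ is a space of continuous functions on a compact set, with $u$ corresponding to the constant $1$.
Given $\gamma>0$, take a partition of unity $u_1,\dots,u_m$ and points $s_1,\dots,s_m$ such that $|x_i-x_i(s_l)|\le\gamma$ on the support of $u_l$ for all $i$ and $l$.
Put $J_0c=\sum_lc(l)u_l$ and $c_i(l)=x_i(s_l)$. Then $J_0\mathbf1=u$, $\sum_ic_i(l)^p=1$ and $|x_i-J_0c_i|\le\gamma u$. If $\gamma$ is small, it follows that
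$$
\alpha:=\sup\Bigl\{\Bigl(\sum_i\|J_0b_i\|^p\Bigr)^{1/p}:\ \sum_i|b_i(l)|^p\le1\text{ for all }l\Bigr\}\ge\frac1\varepsilon .
$$
Also $\alpha\le\sum_l\|u_l\|<\infty$. The operator $J=J_0/\alpha$ satisfies \eqref{eq:J}.

Now choose an admissible family $(b_i)$ with $(\sum_i\|Jb_i\|^p)^{1/p}>1/2$. As $J$ is positive, we may replace $b_i$ by $|b_i|$ and enlarge $b_1$ until the first condition in \eqref{eq:b} holds.
The $y_i$ are obtained by duality, since positive vectors are normed by positive elements of the dual, or of the predual.
\end{proof}

For the second lemma, let $(\Sigma,\nu)$ be a finite probability space in which all points have positive mass. We equip $Z=\Sigma^{\Z_n}$ with the product measure $\Prob$.
Let $\sigma$ be the operator on functions on $Z$ induced by the cyclic shift of the coordinates, let $\E_i$ be the expectation in the $i$th coordinate, and put
$$
Q=\prod_{i\in\Z_n}\Bigl(\frac13I+\frac23\E_i\Bigr).
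$$
This is a positive contraction on every $L_p(Z)$, and it commutes with $\sigma$.
We show that $Q$ makes shift invariant functions uniformly $p$-integrable. It is essential that the level $\Lambda$ below does not depend on $\nu$.

\begin{lem}\label{lem:noise}
For $1<p<\infty$ and $\gamma>0$ there is $\Lambda=\Lambda(p,\gamma)>0$ with the following property.
For every $(\Sigma,\nu)$, all $n\ge n_0(p,\gamma,\nu)$ and all $a\in L_p(Z)$ with $\|a\|_p\le1$, the function $h=Q\Pi_\sigma a$ satisfies
$$
\|h\chi_{\{|h|>\Lambda\}}\|_p\le\gamma.
$$
\end{lem}
\begin{proof}
\emph{Step 1.} Put $\Delta_i=I-\E_i$, $\Delta_S=\prod_{i\in S}\Delta_i$ and $\kappa=1/\min_{s}\nu(\{s\})$. We claim that
\begin{equation}\label{eq:hyper}
\|Qg\|_4^4\le\sum_{S\subset\Z_n}\kappa^{|S|}\|\Delta_Sg\|_2^4
\end{equation}
for every function $g$ on $Z$ with values in a real Hilbert space $H$. This is a variant of the global hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, and we include a proof.

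For $n=1$ write $v=\E g$ and $w=g-v$. Since $\E w=0$ and $|w|^2\le\kappa\E|w|^2$, we have
\begin{align*}
\E\Bigl|v+\frac w3\Bigr|^4&=|v|^4+\frac29|v|^2\E|w|^2+\E\Bigl(\frac23\langle v,w\rangle+\frac19|w|^2\Bigr)^2\\
&\le|v|^4+\frac{10}9|v|^2\E|w|^2+\frac2{81}\E|w|^4\le\|g\|_2^4+\kappa\|w\|_2^4.
\end{align*}
For $n>1$, let $Q'$ be the product of the factors of $Q$ with $i\ne0$. The case $n=1$, applied in the coordinate $0$, gives
$$
\|Qg\|_4^4\le\|Q'g\|_{L_4(\Sigma^{n-1};H')}^4+\kappa\|Q'\Delta_0g\|_{L_4(\Sigma^{n-1};H')}^4,\qquad H'=L_2(\Sigma;H).
$$
The induction hypothesis for the Hilbert space $H'$ now yields \eqref{eq:hyper}.

\emph{Step 2.} Let $g=\Pi_\sigma a$, where $a$ is real and $\|a\|_2\le1$. We use the orthogonal (Efron--Stein) decomposition
$$
g=\sum_{R\subset\Z_n}g_R,\qquad g_R=\Delta_R\prod_{i\notin R}\E_i\,g.
$$
Here $Qg_R=3^{-|R|}g_R$, and $\Delta_Sg_R$ equals $g_R$ if $S\subset R$ and $0$ otherwise. Fix $d\in\N$ and put $g'=\sum_{|R|\le d}g_R$. Then $\|Q(g-g')\|_2\le3^{-d}$.

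The function $g'$ is shift invariant. So the numbers $\|\Delta_ig'\|_2^2$ are all equal, and their sum is at most $d$. Hence $\|\Delta_Sg'\|_2^2\le d/n$ for $S\ne\emptyset$.
Moreover, $\Delta_Sg'=0$ for $|S|>d$, and $\sum_S\|\Delta_Sg'\|_2^2\le2^d$. By \eqref{eq:hyper},
$$
\|Qg'\|_4^4\le1+(2\kappa)^d\,\frac dn\le16
$$
for large $n$. H\"older's inequality gives $\|\chi_BQg\|_2\le2\Prob(B)^{1/4}+3^{-d}$ for all $B\subset Z$.

\emph{Step 3.} Put $\theta=2\min(1/p,1/p')$. Choose $\beta>0$ with $(3\beta)^\theta\le\gamma$, then $d$ with $3^{-d}\le\beta$, and let $n$ be as in Step 2.
If $\Prob(B)\le\beta^4$, then $\chi_BQ\Pi_\sigma$ has norm at most $3\beta$ on $L_2(Z)$ and at most one on $L_1(Z)$ and $L_\infty(Z)$.
By the Riesz--Thorin theorem, its norm on $L_p(Z)$ is at most $\gamma$. For $\Lambda=\beta^{-4/p}$, Chebyshev's inequality allows us to take $B=\{|h|>\Lambda\}$.
\end{proof}

We come to the main result.

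\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $E$ be a Banach lattice and let $\mu$ be a measure for which $L_p(\mu)$ is infinite-dimensional. The following statements are equivalent.
\begin{itemize}
\item[(i)] $E$ is lattice isomorphic to an $L_p$-space.
\item[(ii)] $L_p(\mu;E)$ has the Weis property.
\item[(iii)] $\ell_p(E)$ carries no ladder whose bands $X_L$ are sums of coordinate copies of $E$.
\end{itemize}
\end{thm}
\begin{proof}
If $E$ is an $L_p$-space, then so is $L_p(\mu;E)$, and (ii) is Weis's theorem.

To see that (ii) implies (iii), suppose that $\ell_p(E)$ carries such a ladder. Take disjoint sets $D_1,D_2,\dots$ of finite positive measure and put
\begin{equation}\label{eq:retract}
\iota(x_i)_i=\sum_i\mu(D_i)^{-1/p}\chi_{D_i}x_i,\qquad \pi f=\Bigl(\mu(D_i)^{1/p-1}\int_{D_i}f\,d\mu\Bigr)_i.
\end{equation}
Let $\tilde P_L$ be the multiplication by the characteristic function of the union of those $D_i$ which correspond to $X_L$.
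Then $\ell_p(E)$ is a retract of $L_p(\mu;E)$, and (ii) fails by Theorem \ref{thm:ladder}.

It remains to construct a ladder when (i) fails. In this case $E$ is not $p$-concave or not $p$-convex.
We fix $L\in\N$ and $\delta>0$, and we shall find commuting positive contractions $\sigma$ and $W$ on a finite $\ell_p$-sum of copies of $E$ with
\begin{equation}\label{eq:goal}
\sigma^n=I,\qquad\|W\Pi_\sigma\|\le\delta,\qquad\|W^L\|\ge\frac1{16}\,36^{-L}.
\end{equation}
For $\delta=1/4000$ this gives \eqref{eq:blocks} with $C=2000$, and Lemma \ref{lem:blocks} completes the proof.
In Steps 1--5 we assume that $E$ is not $p$-concave. The other case is treated in Step 6.

\emph{Step 1.} We choose the parameters. We apply Lemma \ref{lem:data} successively with $\varepsilon=\varepsilon_j$, $j=0,\dots,L$, and denote by $k_j$ the number $k$ obtained at stage $j$. Here $\varepsilon_0=1$ and
\begin{equation}\label{eq:eps}
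\varepsilon_{j+1}=\min\Bigl(k_j^{-p'},\frac{\delta}{2k_j\Lambda_j}\Bigr),\qquad\Lambda_j=\Lambda\Bigl(p,\frac\delta{2k_j}\Bigr),
\end{equation}
with $\Lambda$ from Lemma \ref{lem:noise}.

Let $F$ be a Fr\'echet variable, that is, $\Prob(F\le t)=\exp(-t^{-p})$ for $t>0$. Then $\Prob(F>t)\le t^{-p}$ and $\E F^p=\infty$.
Put $\lambda=2k_L^{p'/p}$ and choose $r\in\N$ with $\|\min(F,2^r)\|_p\ge2\lambda$. Let $\Sigma=\{1,2,4,\dots,2^r\}$.
We put $\psi(t)=\min(2^r,\max(1,t))$ and let $\phi(t)$ be the least element of $\Sigma$ which is not smaller than $\psi(t)$.
Then $\phi$ is non-decreasing and $\psi\le\phi\le2\psi$. Consequently,
\begin{equation}\label{eq:phi}
\phi(bt)\ge\frac b2\,\phi(t)\ \ (0\le b\le1),\qquad\|\phi(F)\|_p\ge2\lambda,\qquad\Prob(\phi(F)>\lambda)\le k_L^{-p'}.
\end{equation}
Let $\nu$ be the law of $\phi(F)$. Finally, we fix $n$ so large that Lemma \ref{lem:noise} applies to $Z=\Sigma^{\Z_n}$ with each of the numbers $\gamma=\delta/(2k_j)$.

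\emph{Step 2.} We construct a probability space for each stage $j$. Let $J$, $b_i$, $y_i$, $m$ and $k=k_j$ be the data of this stage, and let $F_1,\dots,F_k$ be independent copies of $F$.
Since $\sum_ib_i(l)^p=1$, each of the variables
$$
F'_l=\max_{i}b_i(l)F_i,\qquad l=1,\dots,m,
$$
has the same law as $F$. This is the max-stability of the Fr\'echet distribution.
Let $\Theta_j\subset\Sigma^{k+m}$ be the support of the law of $(\phi(F_1),\dots,\phi(F_k),\phi(F'_1),\dots,\phi(F'_m))$, equipped with this law, and let $\Omega_j=\Theta_j^{\Z_n}$ carry the product measure.
The $k+m$ coordinate maps of $\Theta_j$, applied at every site of $\Z_n$, give maps
$$
\zeta_1,\dots,\zeta_k,\eta_1,\dots,\eta_m:\Omega_j\to Z.
$$
They preserve the measure and intertwine the cyclic shifts. The maps $\zeta_1,\dots,\zeta_k$ are independent. If $\xi:Z\to\Sigma$ denotes the coordinate $\xi(z)=z(0)$, then \eqref{eq:phi} gives
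\begin{equation}\label{eq:dom}
\xi(\eta_l)\ge\tfrac12\,b_i(l)\,\xi(\zeta_i)\quad\text{for all $i$ and $l$}.
\end{equation}

\emph{Step 3.} Put $Y_j=L_p(\Omega_j;E)$. We write $\sigma$ also for the isometry of $Y_j$ induced by the shift. We define $U_j:L_p(Z)\to Y_j$ and $V_j:Y_j\to L_p(Z)$ by
$$
U_ja=J\bigl(a(\eta_1),\dots,a(\eta_m)\bigr),\qquad V_jf(z)=\sum_{i=1}^k\E\bigl[\langle f,y_i\rangle\,\big|\,\zeta_i=z\bigr].
$$
Both operators are positive and commute with $\sigma$. We apply \eqref{eq:J} to the vectors $c_\omega(l)=\Prob(\{\omega\})^{1/p}a(\eta_l(\omega))$, $\omega\in\Omega_j$, and also use $|U_ja|\le\|a\|_\infty J\mathbf1$. This gives
\begin{equation}\label{eq:U}
\|U_ja\|\le\min\bigl(\|a\|_p,\ \varepsilon_j\|a\|_\infty\bigr).
\end{equation}
Clearly $\|V_j\|\le k_j$. On small sets there is a better bound, namely
\begin{equation}\label{eq:V}
\|\chi_BV_jf\|_p\le2\|f\|\quad\text{if}\quad\Prob(B)\le k_j^{-p'}.
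\end{equation}
To prove it, let $c$ be supported in $B$ with $\|c\|_{p'}\le1$, and put $\alpha_i=\|y_i\|\,|c(\zeta_i)|$. Then
$$
\Bigl|\int_Zc\,V_jf\,d\Prob\Bigr|=\Bigl|\E\sum_ic(\zeta_i)\langle f,y_i\rangle\Bigr|\le\|f\|\cdot\Bigl\|\sum_i\alpha_i\Bigr\|_{p'}.
$$
Let $B_i$ be the event that $\zeta_{i'}\in B$ for some $i'\ne i$. It is independent of $\zeta_i$, and $\Prob(B_i)\le k^{1-p'}$. Pointwise,
$$
\Bigl(\sum_i\alpha_i\Bigr)^{p'}\le\sum_i\bigl(1+k^{p'-1}\chi_{B_i}\bigr)\alpha_i^{p'}.
$$
Indeed, this is obvious if at most one $\alpha_i$ is non-zero. Otherwise all $B_i$ occur, and it follows from H\"older's inequality.
The expectation of the right-hand side is at most $2\sum_i\|y_i\|^{p'}\le2$, which proves \eqref{eq:V}.

\emph{Step 4.} We link consecutive stages by
$$
W_j=U_{j+1}QV_j:Y_j\to Y_{j+1},\qquad j=0,\dots,L-1.
$$
Let $\|f\|\le1$ and $B=\{|V_jf|>k_j^{p'}\}$. By Chebyshev's inequality, $\Prob(B)\le k_j^{(1-p')p}=k_j^{-p'}$.
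We split $V_jf$ into its parts on $B$ and off $B$. Since $Q$ is a contraction on $L_p(Z)$ and on $L_\infty(Z)$, the estimates \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:eps} give
\begin{equation}\label{eq:W1}
\|W_jf\|\le2+\varepsilon_{j+1}k_j^{p'}\le3.
\end{equation}
Next, $W_j\Pi_\sigma f=k_jU_{j+1}h$ with $h=Q\Pi_\sigma(V_jf/k_j)$. We split $h$ at the level $\Lambda_j$ and obtain from Lemma \ref{lem:noise}, \eqref{eq:U} and \eqref{eq:eps} that
\begin{equation}\label{eq:W2}
\|W_j\Pi_\sigma f\|\le k_j\Bigl(\frac\delta{2k_j}+\varepsilon_{j+1}\Lambda_j\Bigr)\le\delta.
\end{equation}

\emph{Step 5.} We estimate the product of the $W_j$ from below. By \eqref{eq:dom}, we have $U_j\xi\ge\frac12\xi(\zeta_i)Jb_i$ for every $i$. Together with \eqref{eq:b}, this yields
$$
V_jU_j\xi\ge\frac12\sum_i\langle Jb_i,y_i\rangle\,\xi\ge\frac14\,\xi.
$$
As $\xi$ depends on one coordinate only, $Q\xi\ge\xi/3$. Therefore $W_jU_j\xi\ge\frac1{12}U_{j+1}\xi$, and
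$$
W_{L-1}\cdots W_0\,U_0\xi\ge12^{-L}U_L\xi.
$$
Let $B=\{\xi>\lambda\}$. By \eqref{eq:phi}, $\Prob(B)\le k_L^{-p'}$ and $\|\chi_B\xi\|_p\ge\|\xi\|_p-\lambda\ge\frac12\|\xi\|_p$. So \eqref{eq:V} and \eqref{eq:U} imply
$$
\|U_L\xi\|\ge\frac12\|\chi_BV_LU_L\xi\|_p\ge\frac1{16}\|\xi\|_p\ge\frac1{16}\|U_0\xi\|.
$$
Hence $\|W_{L-1}\cdots W_0\|\ge12^{-L}/16$.

The space $(\bigoplus_{j=0}^LY_j)_p$ is lattice isometric to a finite $\ell_p$-sum of copies of $E$. On it, we let $\sigma$ act in each summand and put
$$
W(f_0,\dots,f_L)=\tfrac13\,(0,W_0f_0,\dots,W_{L-1}f_{L-1}).
$$
By \eqref{eq:W1}, \eqref{eq:W2} and the last estimate, $W$ is a positive contraction which commutes with $\sigma$ and satisfies \eqref{eq:goal}.

\emph{Step 6.} Suppose that $E$ is not $p$-convex. Then $E^*$ is not $p'$-concave, and we carry out Steps 1--5 for $E^*$ and $p'$, taking all $y_i$ from $E$.
The resulting operators $\sigma$ and $W$ act on the dual of $G=(\bigoplus_jL_p(\Omega_j;E))_p$.
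They are weak$^*$ continuous, because the $\Omega_j$ are finite and $y_i\in E$. So they are the adjoints of commuting positive contractions on $G$.
Since $W$ commutes with $\Pi_\sigma$, all the conditions in \eqref{eq:goal} pass to these contractions.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] Taking the counting measure, we see that a Banach lattice which is lattice isomorphic to its own $\ell_p$-sum, $1<p<\infty$, has the Weis property
if and only if it is lattice isomorphic to an $L_p$-space.
\item[(ii)] The constant $C=2000$ does not depend on $p$ or on $E$. In particular, it does not matter how slowly the constants of $p$-convexity or $p$-concavity grow with the number of vectors.
\end{itemize}
\end{rem}

\section{Classical function spaces}

\subsection{Mixed-norm and Lorentz spaces}
The example of Arendt \cite{Arendt} is the dilation semigroup $T(t)f(x)=f(e^tx)$. On $L_{p,q}(1,\infty)$ this semigroup has $s(A)=\omega_0(T)=-1/p$,
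since $\|T(t)\|\lesssim e^{-t/p}$ and $x^{-\alpha}$ is an eigenfunction for every $\alpha>1/p$. Nevertheless, these spaces fail the Weis property for $p\ne q$.

\begin{thm}\label{thm:lorentz}
\begin{itemize}
\item[(i)] Let $1\le p<\infty$ and $1\le q\le\infty$, and let $\mu,\nu$ be $\sigma$-finite measures for which $L_p(\mu)$ and $L_q(\nu)$ are infinite-dimensional.
Then $L_p(\mu;L_q(\nu))$ has the Weis property if and only if $p=q$.
\item[(ii)] Let $1<p<\infty$ and $1\le q<\infty$, and let $\mu$ be a non-zero non-atomic $\sigma$-finite measure or the counting measure on $\N$.
Then $L_{p,q}(\mu)$ has the Weis property if and only if $p=q$.
\end{itemize}
\end{thm}
\begin{proof}
By Weis's theorem, we only have to consider $p\ne q$.

In (i), a sum of $m$ disjoint normalized vectors of $L_q(\nu)$ has norm $m^{1/q}$. So $L_q(\nu)$ is not lattice isomorphic to an $L_p$-space, and Theorem \ref{thm:main} settles the case $p>1$.
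For $p=1$, Lemma \ref{lem:one} gives a ladder on $X=(\bigoplus_i\ell_q^{m_i})_1$. Each $\ell_q^{m_i}$ embeds into $L_q(\nu)$ by a positive isometry which has a positive contractive left inverse.
Composing these maps with \eqref{eq:retract}, we see that $X$ is a retract of $L_1(\mu;L_q(\nu))$, and Theorem \ref{thm:ladder} applies.

In (ii), we first observe that $X=(\bigoplus_i\ell_{p,q}^{m_i})_q$ carries a ladder for a suitable sequence $(m_i)$. For $q=1$ this is Lemma \ref{lem:one}.
For $q>1$, the lattice $E=(\bigoplus_m\ell_{p,q}^m)_q$ is not lattice isomorphic to an $L_q$-space, because $\|e_1+\dots+e_m\|_{p,q}\approx m^{1/p}$.
By Theorem \ref{thm:main}, we may take $X=\ell_q(E)$.

We show that $X$ is a retract of $L_{p,q}(\mu)$. Choose disjoint sets $D_{i,r}$, where $i\in\N$ and $1\le r\le m_i$, with $\mu(D_{i,r})=\alpha_i\in(0,\infty)$.
We require $m_{i+1}\alpha_{i+1}\le\alpha_i/2$ in the non-atomic case, and $\alpha_{i+1}\ge2m_i\alpha_i$ for the counting measure. For a finitely supported $a=(a_i)\in X$ put
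$$
f_i=\alpha_i^{-1/p}\sum_ra_i(r)\chi_{D_{i,r}},\qquad\iota a=\sum_if_i.
$$
For $\lambda>0$, the number $\mu_i(\lambda)=\mu(\{|f_i|>\lambda\})$ is zero or lies in $[\alpha_i,m_i\alpha_i]$.
Any two of the non-zero numbers $\mu_i(\lambda)$ thus differ by a factor of at least $2$, and so $(\sum_i\mu_i(\lambda))^{q/p}\approx\sum_i\mu_i(\lambda)^{q/p}$. By \eqref{eq:lorentz},
$$
\|\iota a\|_{p,q}^q\approx\sum_i\|f_i\|_{p,q}^q\approx\sum_i\|a_i\|_{p,q}^q.
$$
Hence $\iota$ extends to a lattice isomorphism of $X$ onto the closed span of the functions $\chi_{D_{i,r}}$.
Averaging over the sets $D_{i,r}$ is a positive projection onto this span, and it is bounded by interpolation. Let $\pi$ be this projection followed by $\iota^{-1}$.
Each band $X_L$ is spanned by a set of unit vectors, and we let $\tilde P_L$ be the restriction to the union of the corresponding sets $D_{i,r}$. Theorem \ref{thm:ladder} finishes the proof.
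\end{proof}

\subsection{Variable exponents}
An operator from $L_p$ to $L_q$ can be regarded as an operator on a single space $L_\p$, by placing its domain and its range on two level sets of the exponent.
Kempka and Vyb\'\i ral \cite[Section 5]{KV} used this device to disprove Marcinkiewicz interpolation for variable exponents. We use it along arbitrarily long chains of exponents.

\begin{thm}\label{thm:variable}
Let $(\Omega,\mu)$ be non-atomic and $\sigma$-finite, and let $p:\Omega\to[1,\infty)$ be bounded and measurable.
Then $L_\p(\mu)$ has the Weis property if and only if the essential range of $\p$ is finite.
\end{thm}
\begin{proof}
\emph{Step 1.} Suppose that the essential range is $\{p_1,\dots,p_m\}$. We combine \eqref{eq:conv} with the pigeonhole principle.
Let $R_i$ be the restriction to $\{\p=p_i\}$. Assume that a positive semigroup has $s(A)<\omega_0(T)$. After rescaling, $s(A)<0<\omega_0(T)$.
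We fix $\omega>\omega_0(T)$ with $(m-1)\omega<m\,\omega_0(T)$, so that $\|T(t)\|\lesssim e^{\omega t}$.

Let $h\ge1$ and $t=mh+1$, and let $t_a\in I_a=[ah,ah+1]$ for $a=0,\dots,m$. We factor $T(t)$ at the times $t_0,\dots,t_m$ and insert $I=\sum_iR_i$ at each of them.
In every resulting product, one of the $R_i$ occurs twice. By positivity,
$$
T(t)\le\sum_{a<b}\sum_{i=1}^mT(t-t_b)R_iT(t_b-t_a)R_iT(t_a).
$$
Integrating over $I_0\times\dots\times I_m$, we obtain for $f\ge0$
$$
T(t)f\le\sum_{a<b}\sum_{i=1}^m\int_{I_b}T(t-v)\,(k_i*F_{i,a})(v)\,dv,
$$
where $k_i(u)=\chi_{[0,t]}(u)R_iT(u)R_i$ and $F_{i,a}(u)=\chi_{I_a}(u)R_iT(u)f$. Since $s(A)<0$, we have $\|\int k_i\|\le\|A^{-1}\|$.
So \eqref{eq:conv} and H\"older's inequality give $\int_{I_b}\|(k_i*F_{i,a})(v)\|\,dv\lesssim e^{\omega ah}\|f\|$.
Also $\|T(t-v)\|\lesssim e^{\omega(m-b)h}$ for $v\in I_b$. As $a<b$, we arrive at $\|T(mh+1)\|\lesssim e^{\omega(m-1)h}$, with a constant independent of $h$.
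This contradicts the choice of $\omega$.

\emph{Step 2.} Suppose now that the essential range is infinite. Then it contains infinitely many points with pairwise disjoint neighbourhoods.
To each $L\in\N$ we assign $L+1$ of these points, $p_{L,0}<\dots<p_{L,L}$, using no point twice. Put $\theta_{L,j}=1/p_{L,j-1}-1/p_{L,j}>0$.
Choose $n_L\ge L+3$ such that $n_L^{-\theta_{L,j}}\le1/8$ for $j=1,\dots,L$, and put $M_L=16Ln_L$ and $N_L=n_LM_L$.

Let $X$ be the sequence space of all $a=(a_{L,j})$, where $a_{L,j}:\Z_{N_L}\to\R$, with the modular
$$
\varrho(a)=\sum_{L=1}^\infty\sum_{j=0}^L\ \sum_{r\in\Z_{N_L}}|a_{L,j}(r)|^{p_{L,j}}.
$$
We construct a ladder with $C=4$ on $X$. The band $X_L$ consists of the components with first index $L$, and $(\tau_La)_{L,j}(r)=a_{L,j}(r-1)$. Clearly (L1) holds.
We drop the index $L$ from the parameters and put $H=\frac1M\sum_{r=0}^{M-1}\tau^r$ and
$$
(Ka)_0=0,\qquad (Ka)_j=M^{\theta_j}Ha_{j-1},\quad j=1,\dots,L.
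$$
By Young's inequality, $M^{\theta_j}H$ is a contraction from $\ell_{p_{j-1}}(\Z_N)$ to $\ell_{p_j}(\Z_N)$. On constant functions its norm is $(M/N)^{\theta_j}\le1/8$.
As $p_j>p_{j-1}$, it follows that $\varrho(a)\le1$ implies $\varrho(Ka)\le1$ and $\varrho(8K\Pi a)\le1$. So $K$ is a contraction and (L2) holds.

For (L3), we take in the component $j=0$ the vectors
$$
x_L=\alpha\chi_{[0,(L+1)M)},\qquad y_L=\alpha\chi_{[-M,(L+2)M)},\qquad\alpha=((L+3)M)^{-1/p_0}.
$$
Then $\|y_L\|=1$, and $\tau^rx_L\le y_L$ for $r^2\le M^2=16LN$. Since $H^Lx_L=\alpha$ on $[LM,(L+1)M)$, we have
$$
\|K^Lx_L\|\ge M^{1/p_0-1/p_L}\,\alpha\,M^{1/p_L}\ge\frac1{L+3}\ge4^{-L}.
$$

\emph{Step 3.} We show that $X$ is a retract of $L_\p(\mu)$. Enumerate the coordinates $(L,j,r)$ of $X$ by $i\in\N$, and let $q_i$ be the exponent of the $i$th coordinate.
Each $p_{L,j}$ is used by finitely many coordinates and lies in the essential range, and $\mu$ is non-atomic.
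So there are disjoint sets $D_i$ of finite positive measure with $|p(x)-q_i|\le2^{-i}$ on $D_i$. Put
$$
\iota a(x)=\sum_ia_i\,\mu(D_i)^{-1/p(x)}\chi_{D_i}(x),\qquad(\pi f)_i=\frac1{\mu(D_i)}\int_{D_i}f(x)\,\mu(D_i)^{1/p(x)}\,d\mu(x).
$$
These maps are positive and $\pi\iota=I$. We use the inequality $|t^u-t^v|\le|u-v|$, valid for $0\le t\le1$ and $u,v\ge1$. It shows at once that $\varrho(a)\le1$ implies $\varrho(\iota a)\le2$.

Now let $\varrho(f)\le1$, $a=\pi f$ and $s_i=\essinf_{D_i}p$. Then $t^{s_i}\le t^{p(x)}+2^{1-i}$ for all $t\ge0$ and almost all $x\in D_i$. Jensen's inequality gives
$$
|a_i|^{s_i}\le\int_{D_i}|f(x)|^{p(x)}d\mu(x)+2^{1-i}\le2.
$$
Hence $|a_i/2|^{q_i}\le|a_i|^{s_i}+2^{-i}$, and $\varrho(a/2)\le4$. Thus $\iota$ and $\pi$ are bounded.
We let $\tilde P_L$ be the restriction to the union of the sets $D_i$ which correspond to $X_L$, and apply Theorem \ref{thm:ladder}.
\end{proof}

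\begin{rem}
If $\p$ is bounded and continuous on a connected open set $\Omega\subset\R^n$, then $L_\p(\Omega)$ has the Weis property only if $\p$ is constant.
No smoothness assumption on the exponent restores the property.
\end{rem}

\section{Open problems}
Our results do not classify all Banach lattices with the Weis property, and we close with the cases which are nearest to those treated above.

The proof of Theorem \ref{thm:main} uses $1<p<\infty$ in Lemma \ref{lem:noise} and in \eqref{eq:V}.
We do not know whether the Weis property of $\ell_1(E)$ forces $E$ to be lattice isomorphic to an $L_1$-space. Lemma \ref{lem:one} gives counterexamples to the Weis property only in the presence of symmetry.
The same question can be asked for $c_0(E)$ and AM-spaces.

Theorem \ref{thm:variable} leaves out unbounded exponents and atomic measures. For a sequence space $\ell_\p$, Step 2 of its proof needs many coordinates with nearly the same exponent,
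so that a criterion should involve the multiplicities of the exponents as well as their values.

Finally, ladders are a sufficient condition for the failure of the Weis property. It would be interesting to know whether they are also necessary, for example among the separable rearrangement invariant spaces.

\end{document}
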